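# Polynomial Bounds for Online Partitions into Monotone Subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every permutation of $[n]$ splits into at most $\sqrt{2n}$ monotone subsequences, and the minimum number can be approximated within a constant factor. In the online version, the entries arrive from left to right and each is assigned to a subsequence irrevocably. Di Stefano, Krause, Lübbecke and Zimmermann proved a logarithmic lower bound on the competitive ratio, while the algorithms they analyzed have linear ratio.

We show that neither extreme is the truth. Every online algorithm, even a randomized one, has ratio $\Omega(n^{0.086})$, and there is a deterministic algorithm with ratio $O(n^{2/3}\log^{1/3} n)$. In addition, the square-root partition theorem fails online: some permutations force $\Omega(n^{0.554})$ subsequences. If the optimum is bounded, the right order is $\log n$.

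## 1 Introduction

For a sequence $\pi$ of distinct numbers, let $z(\pi)$ be the least number of monotone subsequences that partition $\pi$. Increasing and decreasing subsequences may be mixed. The following form of the Erdős–Szekeres theorem [3] is classical.

**Theorem 1** ([2]). *Every sequence $\pi$ of $m$ distinct numbers satisfies $z(\pi)\le\sqrt{2m}$.*

An *online algorithm* is told $n$ and then receives the entries $\pi(1),\pi(2),\dots$ of a permutation of $[n]=\{1,\dots,n\}$. It must append each entry to one of its subsequences, keeping that subsequence monotone, or start a new one. We write $A(\pi)$ for the number of subsequences that algorithm $A$ uses.The *competitive ratio* of $A$ is the maximum of $\mathbb E A(\pi)/z(\pi)$ over all permutations of $[n]$. The expectation is over the random choices of $A$, so the adversary is oblivious. Running time is not restricted.

If only increasing subsequences are allowed, a greedy online algorithm is optimal. With both directions this is no longer possible.

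**Theorem 2** ([5]). *Every deterministic online algorithm has competitive ratio $\Omega(\log n)$.*

The two algorithms analyzed in [5], Next Fit and Best Fit, have ratio $\Theta(n)$. To the best of our knowledge, this exponential gap has remained open.

**Open Problem 3.** *Is there an online algorithm with logarithmic, or at least polylogarithmic, competitive ratio? If not, is a linear ratio unavoidable?*

We answer both questions in the negative. Below we state the main results and the finer bounds behind them, and then discuss earlier work and other readings of the problem.

### 1.1 Main Results

**Theorem 4.** *Every randomized online algorithm has competitive ratio $\Omega(n^{0.086})$. There is a deterministic online algorithm with competitive ratio $O(n^{2/3}\log^{1/3}n)$.*

We do not determine the optimal exponent. Our second result shows that even the worst-case guarantee of Theorem 1 is out of reach.

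**Theorem 5.** *For every randomized online algorithm $A$ and every $n$, some permutation $\pi$ of $[n]$ satisfies $\mathbb E A(\pi)=\Omega(n^{0.554})$.*

### 1.2 Technical Contributions

Both halves of Theorem 4 come from bounds that separate the roles of $z(\pi)$ and $n$. The first says that an algorithm cannot be subquadratic in the optimum unless it loses a power of $n$. All logarithms are binary.

**Theorem 6** (Section 3.1). *Let $A$ be a randomized online algorithm.*

1. *For every $c\in[0,2)$ there is $\delta=\delta(c)>0$ such that, for every $n$, some permutation $\pi$ of $[n]$ satisfies $\mathbb E A(\pi)=\Omega(n^{\delta}z(\pi)^c)$. For $c=1$ one can take $\delta=0.086$.*
2. *For every $n$, some permutation $\pi$ of $[n]$ satisfies $z(\pi)\le3$ and $\mathbb E A(\pi)\ge\frac14\log(n+1)$.*

On the other hand, a cubic dependence on the optimum leaves only a logarithmic dependence on $n$.

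**Theorem 7** (Section 4). *There is a deterministic online algorithm $A$ with $A(\pi)\le 220\,z(\pi)^3\log(n+1)$ for every permutation $\pi$ of $[n]$.*

Thus, for every fixed $k\ge3$, the best competitive ratio on permutations with $z(\pi)\le k$ is $\Theta(\log n)$, with or without randomization.

### 1.3 Related Work

Computing $z(\pi)$ is NP-hard [9]. Fomin, Kratsch and Novelli [4] give a $1.71$-approximation, and [5] gives a $2$-approximation by rounding a linear program.

Our lower bounds start from an adversary that repeatedly halves the range of values, the idea behind the logarithmic bound of [5]. What is new is that this construction can be substituted into itself. Each substitution loses only a constant factor in the cost forced per entry, whereas Theorem 1 keeps the optimum at the square root of the number of entries. We pass to randomized algorithms by the averaging argument of Yao [11].

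An increasing and a decreasing sequence meet at most once. This fact underlies the work of Kézdy, Snevily and Wang [7] and of Wärn [10] on forbidden patterns for bounded $z$. We use a version of it to describe a near-optimal coloring by few bits, and then apply a variant of the halving algorithm from learning theory [1, 8].

### 1.4 Connections to Other Fields

**Coloring Perspective.** Monotone subsequences are the cliques and independent sets of a permutation graph. Hence $z(\pi)$ is its cochromatic number, and our results concern online cocoloring with the permutation revealed from left to right.

**Data Structure Perspective.** Suppose that $n$ items arrive in the order $\pi$ and must later leave in the order $1,\dots,n$. A queue can hold an increasing subsequence and a stack a decreasing one. So $z(\pi)$ is the least number of stacks plus queues, as in a mixed linear layout [6]. This is also the setting of the track assignment problems that motivate [5].

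**Unimodal Perspective.** One may allow every subsequence a fixed number $r$ of changes of direction, as in [5]. Such a subsequence can be cut online into at most $r+1$ monotone ones. The two problems therefore agree up to a constant factor, and Theorems 4 and 5 hold for every fixed $r$.

## 2 Partitions and Colorings

It is convenient to decide only the direction of each entry. For a red–blue coloring of a sequence, let

- $R$ be the length of a longest *decreasing red* subsequence, and
- $B$ be the length of a longest *increasing blue* subsequence.

An *online coloring* colors every entry on arrival.

**Lemma 8.** *Every online coloring yields an online algorithm that uses $R+B$ subsequences. Conversely, every online algorithm $A$ yields an online coloring with $R+B\le 2A(\pi)$.*

*Proof.* Label each red entry by the length of a longest decreasing red subsequence ending in it. The label is known on arrival, and red entries with equal labels form an increasing subsequence. This uses $R$ subsequences. The blue entries are handled symmetrically.

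For the converse, color an entry blue if $A$ appends it after a larger entry, and red otherwise. An increasing subsequence of $A$ is then entirely red. In a decreasing subsequence of $A$, only the first entry is red. Hence a decreasing red subsequence meets each subsequence of $A$ at most once, and so does an increasing blue one. ∎

## 3 Lower Bounds

An *$(s,m,u)$-block* is a probability distribution on sequences of $m$ distinct elements of $[u]$ such that every deterministic online coloring has $\mathbb E[R+B]\ge s$. A single entry is a $(1,1,1)$-block.

To *play* a block on a set $W$ of at least $u$ unused values, we draw a sequence from it independently of everything before. We then present this sequence with $[u]$ replaced, in order, by the $u$ smallest values of $W$.

Conditioned on the earlier entries, an online coloring acts on the new entries as an online coloring of the block. So the values $R'$ and $B'$ measured within this copy satisfy
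$$\mathbb E[R'+B']\ge s. \tag{1}$$

**Lemma 9.** *Suppose there is an $(s,m,u)$-block with $u\le n$. Then for every randomized online algorithm $A$ there is a permutation $\pi$ of $[n]$ with $\mathbb E A(\pi)\ge s/2$ that consists of a sequence from the block followed by an increasing sequence. In particular, $z(\pi)\le3\sqrt m$.*

*Proof.* Play the block and then present the remaining values in increasing order. For every fixed choice of the random bits of $A$, Lemma 8 shows that the expected number of subsequences is at least $s/2$. Averaging over these bits, some permutation in the support has $\mathbb E A(\pi)\ge s/2$. By Theorem 1, it satisfies $z(\pi)\le\sqrt{2m}+1\le3\sqrt m$. ∎

Our task is therefore to build blocks in which $s$ is much larger than $\sqrt m$ and $u$ is polynomial in $m$.

### 3.1 Nested Wedges

**Lemma 10.** *If there is an $(s,m,u)$-block, then for every integer $d\ge1$ there is a*
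$$\Bigl(\tfrac{d+1}{2}\,s,\ \ dm,\ \ (2^d-1)u\Bigr)\text{-block}.$$

*Proof.* Split the values into $2^d-1$ consecutive *windows* of $u$ values each. Initially all windows are active.

There are $d$ stages. In stage $i$ there are $2^{d-i+1}-1$ active windows, and we play the given block on the middle one. If $i<d$, we then toss a fair coin:

- on *down*, only the active windows below the middle one stay active;
- on *up*, only the active windows above the middle one stay active.

Fix an online coloring, and let $R_i$ and $B_i$ be measured within stage $i$. If coin $i$ shows down, all later entries are smaller than all entries of stage $i$. So decreasing red subsequences from the down stages and from stage $d$ concatenate. Symmetrically, increasing blue subsequences from the up stages and from stage $d$ concatenate. Thus
$$R+B\ \ge\ R_d+B_d+\sum_{i<d,\ \text{down}}R_i+\sum_{i<d,\ \text{up}}B_i .$$

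Stage $i$ is colored before coin $i$ is tossed, so that coin is independent of $(R_i,B_i)$. By (1), each of the first $d-1$ stages contributes at least $s/2$ in expectation, and the last one contributes at least $s$. ∎

Applying Lemma 10 repeatedly to a single entry gives the following.

**Corollary 11.** *For all integers $d\ge1$ and $j\ge0$ there is a $\bigl((\frac{d+1}{2})^j,\ d^j,\ (2^d-1)^j\bigr)$-block.*

*Proof of Theorem 6.* For the first part, choose $d\ge2$ such that
$$\lambda:=\frac{d+1}{2\,d^{c/2}}>1,$$
which is possible since $c<2$. Let $j$ be maximal with $(2^d-1)^j\le n$. Corollary 11 and Lemma 9 give a permutation $\pi$ with
$$\frac{\mathbb E A(\pi)}{z(\pi)^c}\ \ge\ \frac{\frac12\left(\frac{d+1}{2}\right)^j}{\left(3d^{j/2}\right)^c}\ \ge\ \frac{\lambda^j}{18}\ =\ \Omega(n^{\delta}),\qquad \delta=\frac{\log\lambda}{\log(2^d-1)} .$$
For $c=1$ and $d=6$ we get $\delta=\log(3.5/\sqrt6)/\log 63>0.086$.

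For the second part, take $j=1$ and $d=\lfloor\log(n+1)\rfloor$. Every stage is now a single entry. The entries of the down stages decrease, and the remaining entries increase. So the permutation from Lemma 9 has $z(\pi)\le3$, while
$$\mathbb E A(\pi)\ge\tfrac{d+1}{4}\ge\tfrac14\log(n+1).\qquad∎$$

The case $c=1$ is the lower bound of Theorem 4.

### 3.2 Reusing Values

The blocks of Corollary 11 present only a small fraction of their values, so they do not yet force more than $\sqrt n$ subsequences. We now use each window many times.

**Lemma 12.** *If there is an $(s,m,u)$-block, then for every integer $K\ge1$ there is a*
$$\bigl(Ks/2,\ \ K^2m,\ \ K(u+Km)\bigr)\text{-block}.$$

*Proof.* Split the values into consecutive windows $W_1<\dots<W_K$ of $u+Km$ values each. There are $K$ rounds. In each round we play the given block on the unused values of $W_K,W_{K-1},\dots,W_1$, in this order. Every window always has at least $u$ unused values.

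Fix an online coloring. Let $R_{p,q}$ and $B_{p,q}$ be measured within the copy played in round $p$ on $W_q$.

For fixed $p$, later copies use smaller values. Hence $\sum_q R_{p,q}\le R$.

For a fixed difference $q-p$, later copies use larger values. Hence the $B_{p,q}$ with this difference sum to at most $B$. There are $2K-1$ possible differences.

Together with (1), this gives
$$K^2s\ \le\ \sum_{p,q}\mathbb E[R_{p,q}+B_{p,q}]\ \le\ K\,\mathbb E R+(2K-1)\,\mathbb E B\ \le\ 2K\,\mathbb E[R+B].\qquad∎$$

*Proof of Theorem 5.* Take the block of Corollary 11 with $d=6$, so that $(s,m,u)=(3.5^j,6^j,63^j)$. Apply Lemma 12 with $K=\lfloor u/m\rfloor$, which is at least $u/(2m)$.

The resulting block has at most $2u^2/m=2\cdot661.5^j$ values, and it forces
$$\mathbb E[R+B]\ \ge\ \frac{us}{4m}\ =\ \frac{36.75^j}{4}.$$

For $n\ge2$, let $j$ be maximal with $2\cdot661.5^j\le n$. Lemma 9 gives a permutation of $[n]$ with $\mathbb E A(\pi)\ge36.75^j/8$. The claim follows from $\log 36.75/\log 661.5>0.554$. ∎

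## 4 Upper Bounds

We identify the entry $\pi(t)=y$ with the point $(t,y)$ and call $t$ its *time*. First we find a small family of coloring rules, independent of $\pi$, one of which colors $\pi$ well. Then we let these rules vote.

### 4.1 A Small Family of Rules

A *test* is a pair $(\tau,v)$ with $\tau\in[n+1]$ and $v\in\{\frac12,\frac32,\dots,n+\frac12\}$. A point $(t,y)$ *passes* the test if

- $t<\tau$ and $y<v$, or
- $t\ge\tau$ and $y>v$.

**Lemma 13.** *Let $I$ be an increasing and $D$ a decreasing subsequence of $\pi$, disjoint and possibly empty. Then some test is passed by every entry of $I$ and by no entry of $D$.*

*Proof.* Suppose first that no entry of $I$ exceeds an entry of $D$. Then take $\tau=n+1$ and $v=\max I+\frac12$, where $\max\emptyset=0$.

Otherwise, let $\tau$ be the first time such that, among the entries up to time $\tau$, some entry of $I$ exceeds some entry of $D$. Before time $\tau$, all entries of $I$ are smaller than all entries of $D$.

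Suppose that $\pi(\tau)$ belongs to $I$. Let $b$ be the last entry of $D$ before time $\tau$, so that $\pi(\tau)>b$, and put $v=b-\frac12$.

- Before time $\tau$, the entries of $I$ are less than $b$ and those of $D$ are at least $b$.
- From time $\tau$ on, the entries of $I$ exceed $b$ and those of $D$ are less than $b$.

So $(\tau,v)$ is as required.

If $\pi(\tau)$ belongs to $D$, let $a$ be the last entry of $I$ before time $\tau$ and put $v=a+\frac12$. The verification is symmetric. ∎

A *$k$-rule* is a $k\times k$ array of tests. It colors a point red if the point passes all tests of some row, and blue otherwise. There are $(n+1)^{2k^2}$ such rules.

**Lemma 14.** *If $z(\pi)\le k$, then some $k$-rule colors $\pi$ with $R\le k$ and $B\le k$.*

*Proof.* Partition $\pi$ into increasing subsequences $I_1,\dots,I_k$ and decreasing subsequences $D_1,\dots,D_k$, some of them empty. In row $i$ and column $j$, put the test that Lemma 13 gives for $I_i$ and $D_j$.

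An entry of $I_i$ passes all tests of row $i$, so it is red. An entry of $D_j$ fails the test in column $j$ of every row, so it is blue.

A decreasing red subsequence therefore has at most one entry in each $I_i$. Likewise, an increasing blue subsequence has at most one entry in each $D_j$. ∎

### 4.2 Majority Voting

Unlike the usual halving algorithm, we are never told the correct color of an entry. Instead, we discard a rule once its own coloring has become too expensive.

Call a $k$-rule *alive at time $t$* if its coloring of $\pi(1),\dots,\pi(t)$ has $R\le k$ and $B\le k$. When $\pi(t)$ arrives, the algorithm does the following.

1. It finds the least $k_t\in\{1,2,4,\dots\}$ for which some $k_t$-rule is alive at time $t$.
2. It forms the set $S_t$ of all $k_t$-rules alive at time $t$.
3. It gives $\pi(t)$ a color chosen by at least half of the rules in $S_t$.

This is an online coloring, and Lemma 8 turns it into an online algorithm $A$.

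*Proof of Theorem 7.* Write $z=z(\pi)$. A rule that is alive at some time is alive at all earlier times. Hence $k_t$ is non-decreasing, and the sets $S_t$ can only shrink while $k_t$ is constant. By Lemma 14, $k_t<2z$.

An *epoch* is a maximal time interval on which both $k_t$ and $\lfloor\log|S_t|\rfloor$ are constant. The number of epochs with $k_t=k$ is at most
$$1+2k^2\log(n+1)\ \le\ 3k^2\log(n+1).$$

Consider such an epoch, and let $S$ be the set of rules at its first time. Throughout the epoch we have $S_t\subseteq S$ and $|S_t|\ge|S|/2$.

Suppose the algorithm colors red a decreasing subsequence with times $t_1<\dots<t_\ell$ in this epoch. We count the pairs $(f,i)$ such that $f\in S_{t_i}$ and $f$ colors $\pi(t_i)$ red.

- Each $i$ occurs in at least $|S_{t_i}|/2\ge|S|/4$ pairs.
- Each $f\in S$ occurs in at most $k$ pairs. Indeed, $f$ is alive at the latest time $t_i$ paired with it, and the entries paired with it form a decreasing subsequence that it colors red.

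It follows that $\ell\le4k$. The same bound holds for increasing blue subsequences.

Summing over all epochs, with $k$ ranging over the powers of two below $2z$, we obtain
$$A(\pi)=R+B\ \le\ \sum_k 2\cdot4k\cdot3k^2\log(n+1)\ \le\ 24\cdot\tfrac87\,(2z)^3\log(n+1)\ \le\ 220\,z^3\log(n+1).\qquad∎$$

*Proof of Theorem 4.* The lower bound was shown in Section 3.1. For the upper bound, combine Theorem 7 with the trivial bound $A(\pi)\le n$:
$$A(\pi)\ \le\ n^{2/3}\bigl(220\,z(\pi)^3\log(n+1)\bigr)^{1/3}\ =\ O\bigl(n^{2/3}\log^{1/3}n\bigr)\cdot z(\pi).\qquad∎$$

## 5 Conclusions

We have shown that the optimal competitive ratio for online monotone partitions lies between two powers of $n$ with exponents strictly between $0$ and $1$. This resolves Open Problem 3, but leaves the exponent between $0.086$ and $2/3$.

A natural next step is to close the gap between Theorems 6 and 7. Is there an online algorithm that uses $z(\pi)^2\operatorname{polylog}n$ subsequences? By Theorem 6, the exponent $2$ would be optimal.

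Two further questions remain. Our algorithm enumerates all rules, and we do not know whether its guarantee can be achieved in polynomial time. We also do not know whether $n^{1-\varepsilon}$ subsequences always suffice online for some $\varepsilon>0$, which would complement Theorem 5.
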